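\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Bz}{B^0_{\infty,\infty}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{\bf Existence at critical regularity and velocity-only blow-up criteria for the two-fluid MHD equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We construct unique local strong solutions of the 3D two-fluid MHD equations for data in $H^s\times H^{s+1}$, $s\ge\frac12$, and give blow-up criteria that do not involve the magnetic field. A strong solution continues past $t=T$ as soon as the vorticity $\omega$ of the fluid belongs to $L^1(0,T;\Bz)$. This removes the hypothesis on the current density from the endpoint criterion of Chen and Miao. If the velocity lies in a Serrin class or in $L^\infty(0,T;L^3)$, the weaker condition $\int_0^T(T-t)\|\omega\|_{\Bz}dt<\infty$ is enough, and a singularity at $T$ forces $\|\omega\|_{\Bz}\gtrsim(T-t)^{-2}$ along a sequence of times. The proofs combine frequency localization with a cancellation between the Hall term and the Lorentz force.

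\section{Introduction}

The subject of this paper is the Cauchy problem for the two-fluid magnetohydrodynamics system in $\R^3$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t-\nu\Delta u+u\cdot\na u+\na\pi=J\times b,\\
&b_t-\al\Delta b_t-\eta\Delta b-\na\times(u\times b)+h\na\times(J\times b)=0,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. We write $J=\na\times b$ for the current density and $\omega=\na\times u$ for the vorticity. Throughout, the viscosity $\nu$ and the electron inertia coefficient $\al$ are positive, the resistivity $\eta$ is nonnegative, and the Hall coefficient $h$ is nonzero. The model arises in the study of fast magnetic reconnection. Setting $\al=0$ gives the Hall-MHD equations, setting $\al=h=0$ gives the classical MHD equations, and $b\equiv0$ gives the Navier--Stokes equations.

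N\'u\~nez \cite{Nun} solved \eqref{sys} locally in time in bounded and periodic domains. In the whole space, Chen and Miao \cite{CM} proved the following for $\eta>0$.

\medskip
\noindent{\bf Theorem A.} {\it For $s\ge3$, divergence-free data in $H^s\times H^{s+1}$ generate a unique local strong solution of \eqref{sys}. A strong solution on $[0,T)$ continues past $T$ under either of the conditions}
\begin{align}
&u\in L^q(0,T;\dot B^0_{p,\infty}),\quad b\in L^1(0,T;\dot B^0_{\infty,\infty}),&&\tfrac2q+\tfrac3p\le1,\quad 3<p\le\infty,\label{A1}\\
&\omega,\ J\in L^q(0,T;\dot B^0_{p,\infty}),&&\tfrac2q+\tfrac3p\le2,\quad 3\le p\le\infty.\label{A2}
\end{align}

Our first aim is to lower $s$ to the critical value $\frac12$. By a \emph{strong solution} on $[0,T)$ we mean a solution with
$$(u,b)\in C([0,T);H^s\times H^{s+1}),\qquad u\in L^2_{loc}([0,T);H^{s+1}).$$

\begin{Theorem}\label{Th1}
Let $s\ge\frac12$ and let $(u_0,b_0)\in H^s\times H^{s+1}$ be divergence free. Then \eqref{sys} has a unique maximal strong solution, defined on an interval $[0,T^*)$, $T^*>0$. The time $T^*$ is the same as for the exponent $s=\frac12$, and $u\in L^\infty_{loc}((0,T^*);H^1)$. If $T^*<\infty$, then
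\begin{equation}\label{cont}
\limsup_{t\to T^*}\big(\|u(t)\|_4+\|b(t)\|_{H^{3/2}}\big)=\infty.
\end{equation}
\end{Theorem}

For $\al=0$, solutions at or near this regularity were constructed in \cite{DT,Zh} with the help of parabolic smoothing of $b$. When $\al>0$ the resistivity only damps $b$, and $b$ need not be bounded in Theorem \ref{Th1}.

We turn to the question of blow-up. For the Navier--Stokes equations, a singularity at time $T$ is excluded by the Serrin condition $u\in L^q_TL^p$, $\frac2q+\frac3p\le1$, $p>3$ (see \cite{Giga}), by its endpoint $u\in L^\infty_TL^3$ \cite{ESS}, and by the Beale--Kato--Majda condition \cite{BKM}, which may be weakened to $\omega\in L^1_T\dot B^0_{\infty,\infty}$ \cite{KOT}. For the classical MHD equations, conditions on $u$ alone still suffice \cite{HX,Zhou}. Versions that only require smallness of time integrals of single dyadic blocks of $\omega$ are due to Chen, Miao and Zhang \cite{CMZ} and to Cheskidov and Dai \cite{CD}, following Planchon \cite{Pl}.

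The Hall term makes the induction equation nonlinear in $b$. The usual criteria for Hall-MHD accordingly involve both fields \cite{ChL,DO}. Criteria in terms of the velocity are also known there \cite{HAHZ,BKS}. For instance, when $\nu=\eta$ it suffices that $\na\omega\in L^2_T\mathrm{BMO}$, a result of Ye reproved in \cite[Remark 1.1]{BKS}. For criteria for a variant of \eqref{sys}, see \cite{FAHZ}. For \eqref{sys} itself, Chen and Miao singled out a criterion in terms of $u$ alone as a difficulty, and we know of no such criterion in the literature. Our second aim, and our main result, is to provide one.

\begin{Theorem}\label{Th2}
Let $s\ge\frac12$, $0<T<\infty$, and let $(u,b)$ be a strong solution of \eqref{sys} on $[0,T)$. If
\begin{equation}\label{bkm}
\int_0^T\|\omega(t)\|_{\Bz}\,dt<\infty,
\end{equation}
then $(u,b)$ continues past $T$. More generally, there is an absolute constant $c_*>0$ such that the same conclusion holds if
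\begin{equation}\label{bkm2}
\lim_{\ep\to0}\ \sup_{j}\int_{T-\ep}^T\|\Delta_j\omega(t)\|_\infty\,dt<c_*.
\end{equation}
\end{Theorem}

This follows from a more precise statement, in which one hypothesis controls the fluid and a second controls the Hall term.

\begin{Theorem}\label{Th3}
There are an absolute constant $c_0>0$ and constants $\kappa_q>0$, depending only on $q$, with the following property. Let $(u,b)$ be a strong solution on $[0,T)$, with $s\ge\frac12$ and $T<\infty$. Assume one of the two conditions
\begin{align}
&\lim_{\ep\to0}\sup_j\,2^{j(\frac2q-1)}\|\Delta_ju\|_{L^q(T-\ep,T;L^\infty)}<\kappa_q\nu^{1-\frac1q}\quad\text{for some }1\le q<\infty,\tag{U1}\\
&u\in L^\infty(0,T;L^3),\tag{U2}
\end{align}
and one of the four conditions
\begin{align}
&\lim_{\ep\to0}\sup_j\int_{T-\ep}^T(T-t)\|\Delta_j\omega(t)\|_\infty\,dt<\frac{c_0\al^2}{4h^2\nu},\tag{W1}\\
&\limsup_{t\to T}\,(T-t)^2\|\omega(t)\|_{\Bz}<\frac{c_0\al^2}{4h^2\nu},\tag{W2}\\
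&\lim_{\ep\to0}\sup_j\int_{T-\ep}^T\|\Delta_jb(t)\|_\infty\,dt<\frac{c_0\al}{|h|},\tag{B1}\\
&\limsup_{t\to T}\,(T-t)\|b(t)\|_{\Bz}<\frac{c_0\al}{|h|}.\tag{B2}
\end{align}
Then $(u,b)$ continues past $T$.
\end{Theorem}

The proof rests on two observations. First, the energy bounds $b$ in $L^\infty_TH^1$. This makes the Lorentz force subcritical for the momentum equation, so (U1) or (U2) controls $u$ with no assumption on $b$. Second, the Hall term is a multiple of the curl of the Lorentz force, so it disappears from the equation for $b-\al\Delta b+h\omega$. For $\al=0$ this is the well-known magneto-vorticity field; see \cite{ChW,BKS} and the references there. For $\al>0$ we use it to show that the high frequencies of $b$ are dominated by those of the \emph{time integral} of $\omega$, with no loss of derivatives. This integration produces the weight in (W1).

\begin{Remark}\label{Rem1}
Theorem \ref{Th3} contains both criteria of Theorem A. By Bernstein's inequality, each of \eqref{A1} and \eqref{A2} implies
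$$u\in L^{q_0}(0,T;B^{2/q_0-1}_{\infty,\infty})\ \text{ for some }1\le q_0<\infty,\qquad b\in L^1(0,T;\Bz),$$
so the limits in (U1) and (B1) are zero. Here $\frac2{q_0}=1-\frac3p$ for \eqref{A1} and $\frac2{q_0}=2-\frac3p$ for \eqref{A2}. The lowest dyadic block is always bounded by the energy. For the same reason, $\dot B^0_{\infty,\infty}$, BMO or $L^\infty$ may replace $\Bz$ in our hypotheses. Theorem \ref{Th2} deletes $J$ from \eqref{A2} when $p=\infty$.
\end{Remark}

\begin{Remark}
In Lebesgue spaces, the conditions
$$u\in L^q(0,T;L^p),\quad \tfrac2q+\tfrac3p\le1,\quad 3\le p\le\infty,\qquad\int_0^T(T-t)\|\omega(t)\|_\infty\,dt<\infty$$
rule out blow-up at $T$. Moreover, at a finite blow-up time either $u$ leaves all these classes, or $\limsup_{t\to T}(T-t)^2\|\omega(t)\|_{\Bz}\ge c_0\al^2/(4h^2\nu)$.
\end{Remark}

\begin{Remark}
We do not prove that (U2), or (U1) with $q>1$, suffices by itself. The following heuristic, which is not used in the proofs, indicates the obstacle. At small scales the leading balance in \eqref{sys} is
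$$\al\Delta b_t=h\na\times(J\times b),\qquad-\nu\Delta\omega=\na\times(J\times b).$$
It is invariant under $(b,\omega)\mapsto(\lambda b,\lambda^2\omega)(\lambda t,\mu x)$ for all $\lambda,\mu>0$. The space $\dot H^{3/2}$ for $b$ is critical for the dilation in $\mu$, and the quantities in (W1), (W2), (B1), (B2) are critical for both parameters. By contrast, the energy and the $L^p$ norms of $\omega$ with $p<\infty$ tend to zero as $\mu\to\infty$.
\end{Remark}

\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $L^q_TX$ for $L^q(0,T;X)$, and $\PP$ for the Leray projection. Unless said otherwise, constants $C$ may depend on $s,\nu,\eta,\al,h$. In Section 4 they may also depend on $T$ and on the initial energy. An absolute constant depends only on the dyadic partition of unity.

\section{Preliminaries}

We use the inhomogeneous Littlewood--Paley decomposition of \cite[Chapter 2]{BCD}. Let $\chi,\varphi$ be smooth radial functions, supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$ respectively, with $\chi+\sum_{j\ge0}\varphi(2^{-j}\cdot)=1$. Put
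$$\Delta_{-1}=\chi(D),\qquad\Delta_j=\varphi(2^{-j}D)\ \ (j\ge0),\qquad S_j=\sum_{-1\le k\le j-1}\Delta_k.$$
All dyadic indices are at least $-1$. The Besov norms are
$$\|f\|_{B^\sigma_{p,r}}=\big\|\big(2^{j\sigma}\|\Delta_jf\|_p\big)_j\big\|_{\ell^r},$$
and $B^\sigma_{2,2}=H^\sigma$. Bernstein's inequality states that
$$\|\na^m\Delta_jf\|_{p'}\le C2^{j(m+\frac3p-\frac3{p'})}\|\Delta_jf\|_p,\qquad 1\le p\le p'\le\infty.$$
In particular $H^{3/2}\hookrightarrow\Bz$. If $\na\cdot f=0$ and $j\ge0$, the Biot--Savart law gives, with an absolute constant,
\begin{equation}\label{BS}
\|\Delta_jf\|_p\le C2^{-j}\|\Delta_j\na\times f\|_p,\qquad1\le p\le\infty.
\end{equation}

The fractional Leibniz rule \cite{GO}, with the exponents $6$ and $3$, and Sobolev embedding give
\begin{equation}\label{prod}
\|fg\|_{H^s}\le C\big(\|f\|_{H^1}\|g\|_{H^{s+1/2}}+\|g\|_{H^1}\|f\|_{H^{s+1/2}}\big),\qquad s>0.
\end{equation}

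Let $K=(1-\al\Delta)^{-1}$. Its kernel is positive with integral one, and $\al K\Delta=K-1$. Therefore
\begin{equation}\label{K}
\|K\Delta f\|_\infty\le\frac2\al\|f\|_\infty,\qquad\|\Delta_jK\na^mf\|_\infty\le C2^{j(m-2+\frac3p)}\|f\|_p,
\end{equation}
the second bound being the usual estimate for a smooth multiplier on a dyadic block.

We need two standard facts about the heat flow. If $T\le1$ and $v(t)=\int_0^te^{\nu(t-\tau)\Delta}f(\tau)d\tau$, then $v\in C([0,T];H^s)$ and
\begin{equation}\label{heat}
\|v\|_{L^\infty_TH^s}+\|v\|_{L^4_TH^{s+1/2}}+\|v\|_{L^2_TH^{s+1}}\le C\|f\|_{L^2_TH^{s-1}}.
\end{equation}
Also,
\begin{equation}\label{oseen}
\|e^{\nu t\Delta}\PP\dv F\|_{\dot H^\sigma}\le Ct^{-\frac{1+\sigma}2}\|F\|_2,\qquad\sigma\ge0.
\end{equation}
We will combine this with $\dot H^{1/2}\hookrightarrow L^3$ and $\dot H^{3/4}\hookrightarrow L^4$.

Finally, we recall the quantitative form of the theorem of \cite{ESS}, due to Tao \cite[Theorem 1.2]{Tao}. A Navier--Stokes solution is called classical if it is smooth and all derivatives of the velocity and pressure belong to $L^\infty_tL^2_x$.

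\begin{Proposition}\label{PTao}
For $M,\nu>0$ there is $\Phi(M,\nu)<\infty$ such that every classical solution $v$ of the Navier--Stokes equations on $[0,\tau]\times\R^3$, with viscosity $\nu$ and $\|v\|_{L^\infty(0,\tau;L^3)}\le M$, satisfies $\|v(\tau)\|_\infty\le\Phi(M,\nu)\tau^{-1/2}$.
\end{Proposition}

\section{Local existence and uniqueness}

This section proves Theorem \ref{Th1}. Since $J\times b=\dv(b\otimes b)-\frac12\na|b|^2$, the system can be written as
\begin{equation}\label{proj}
u_t-\nu\Delta u=-\PP\dv(u\otimes u-b\otimes b),\qquad b_t=K\big(\eta\Delta b+\na\times(u\times b-hJ\times b)\big).
\end{equation}
Consider solutions on a compact time interval with
\begin{equation}\label{class}
u\in L^\infty H^s\cap L^2H^{s+1},\qquad b\in L^\infty H^{s+1},\qquad s\ge\tfrac12.
\end{equation}
Then $u\times b$ and $J\times b$ lie in $L^\infty L^2$, so $b_t\in L^\infty H^1$. By \eqref{prod}, $u_t\in L^2H^{-1/2}$. This justifies the energy computations below. In particular,
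\begin{equation}\label{energy}
\|u(t)\|_2^2+\|b(t)\|_2^2+\al\|J(t)\|_2^2+2\int_0^t\big(\nu\|\na u\|_2^2+\eta\|J\|_2^2\big)d\tau=E_0,
\end{equation}
where $E_0=\|u_0\|_2^2+\|b_0\|_2^2+\al\|\na b_0\|_2^2$. Set
$$e_j=\big(\|\Delta_jb\|_2^2+\al\|\Delta_jJ\|_2^2\big)^{1/2},\qquad X_s=\|(2^{js}e_j)_j\|_{\ell^2}\approx\|b\|_{H^{s+1}},\qquad X=X_{1/2}.$$

\begin{Lemma}\label{Lb}
Let $(u,b)$ be a solution in the class \eqref{class} on $I=[t_0,t_1]$, and let $\widetilde X_s=\|(2^{js}\sup_Ie_j)_j\|_{\ell^2}$. Then
\begin{align}
\frac d{dt}X_s^2&\le C\big(\|u\times b\|_{H^s}+\|b\|_{\Bz}X_s\big)X_s,\label{b0}\\
\widetilde X_s&\le X_s(t_0)+C\int_I\|u\times b\|_{H^s}dt+A_s\frac{|h|}\al\int_I\|b\|_{\Bz}X_s\,dt,\label{b1}\\
\widetilde X_s&\le X_s(t_0)+C\int_I\|u\times b\|_{H^s}dt+A_s\frac{|h|}\al\Big(\sup_l\int_I\|\Delta_lb\|_\infty dt\Big)\widetilde X_s,\label{b2}
\end{align}
where $A_s$ depends only on $s$. In particular $\widetilde X_s<\infty$ and $b\in C(I;H^{s+1})$.
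\end{Lemma}

\begin{proof}
Apply $\Delta_j$ to the second equation of \eqref{sys} and pair with $\Delta_jb$. As in \cite{CM}, we use that a cross product with $\Delta_jJ$ is orthogonal to $\Delta_jJ$. With $R_j=\Delta_j(J\times b)-\Delta_jJ\times S_{j-1}b$, this gives
$$\frac12\frac d{dt}e_j^2+\eta\|\Delta_jJ\|_2^2=\langle\Delta_j(u\times b)-hR_j,\Delta_jJ\rangle.$$
Put $Y_k=\sum_{l\le k+1}2^{l-k}\|\Delta_lb\|_\infty$. By \eqref{Rj} and $\|\Delta_kJ\|_2\le\al^{-1/2}e_k$,
\begin{equation}\label{ej}
\frac12\frac d{dt}e_j^2\le g_je_j,\qquad g_j=\al^{-\frac12}\|\Delta_j(u\times b)\|_2+C\frac{|h|}\al\sum_{k\ge j-4}Y_ke_k,
\end{equation}
with $C$ absolute. Hence $\sup_Ie_j\le e_j(t_0)+\int_Ig_j\,dt$. We have
$$Y_k\le4\|b\|_{\Bz},\qquad\int_IY_k\,dt\le4\sup_l\int_I\|\Delta_lb\|_\infty dt.$$
Since $s>0$, the kernel $2^{(j-k)s}\mathbf 1_{k\ge j-4}$ defines a bounded operator on $\ell^2$. Multiplying by $2^{js}$, taking $\ell^2$ norms and using Minkowski's inequality gives \eqref{b1} and \eqref{b2}. Multiplying \eqref{ej} by $2^{2js}$ and summing gives \eqref{b0}.

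The right side of \eqref{b1} is finite by \eqref{prod}. Thus $\sum_j\Delta_jb$ converges in $H^{s+1}$ uniformly on $I$, and each term is continuous in time.
\end{proof}

\noindent{\bf Existence.} Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Apply $\Pi_n$ to the data and to the nonlinear terms of \eqref{proj}. The result is an ordinary differential equation for divergence-free $L^2$ fields with spectrum in that ball. As $\Pi_n$ is self-adjoint and commutes with $\Delta_j$, its solution $(u^n,b^n)$ obeys \eqref{energy}, with initial energy at most $E_0$, and Lemma \ref{Lb}. In particular it is global. We drop the index $n$ while deriving uniform bounds on an interval $[0,T_1]$, $T_1\le1$.

Let $U(t)=\|u\|_{L^4_tH^1}$. By \eqref{heat} and \eqref{prod} with $s=\frac12$, and by \eqref{energy},
$$U(t)\le\|e^{\nu\tau\Delta}u_0\|_{L^4_tH^1}+C_1t^{1/2}E_0+C_1U(t)^2,\qquad t\le1.$$
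This is the Fujita--Kato estimate \cite{FK} with a force. Next, \eqref{prod} and \eqref{energy} give $\int_0^1\|u\times b\|_{H^{1/2}}dt\le CE_0$, so \eqref{b1} yields
$$X(t)\le D_0+C_2\int_0^tX^2d\tau,\qquad D_0=C\big(\|b_0\|_{H^{3/2}}+E_0\big).$$
Choose $T_1\in(0,1]$ such that
\begin{equation}\label{T1}
\|e^{\nu\tau\Delta}u_0\|_{L^4_{T_1}H^1}+C_1T_1^{1/2}E_0\le\frac1{8C_1},\qquad C_2D_0T_1\le\frac12.
\end{equation}
A continuity argument then gives $U(T_1)\le1/(4C_1)$ and $X\le2D_0$ on $[0,T_1]$.

For the higher norms, the $H^s$ energy estimate, \eqref{prod} and the interpolation inequality $\|u\|_{H^{s+1/2}}^2\le\|u\|_{H^s}\|u\|_{H^{s+1}}$ give
\begin{equation}\label{us}
\frac d{dt}\|u\|_{H^s}^2+\nu\|u\|_{H^{s+1}}^2\le C\big(1+\|u\|_{H^1}^4\big)\|u\|_{H^s}^2+C\|b\|_{H^1}^2\|b\|_{H^{s+1/2}}^2.
\end{equation}
Add \eqref{b0} and use $\|u\times b\|_{H^s}\le C(\|u\|_{H^1}X_s+X\|u\|_{H^{s+1}})$. For $F=\|u\|_{H^s}^2+X_s^2$ we get
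$$F'+\frac\nu2\|u\|_{H^{s+1}}^2\le C\big(1+\|u\|_{H^1}^4+X^2\big)F.$$
By Gronwall's inequality, $(u^n,b^n)$ is bounded in the class \eqref{class} on $[0,T_1]$. Taking $s=1$ in \eqref{us} and multiplying by $t$, we also obtain
$$\frac d{dt}\big(t\|u\|_{H^1}^2\big)\le\|u\|_{H^1}^2+C\big(1+\|u\|_{H^1}^4\big)t\|u\|_{H^1}^2+CX^4.$$
So $t\|u^n(t)\|_{H^1}^2$ is uniformly bounded on $[0,T_1]$, even if the data lie only in $H^{1/2}\times H^{3/2}$.

The time derivatives are bounded in $L^2_{T_1}H^{-1/2}$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T_1];L^2_{loc})$. Since $\na\times(J\times b)=\na\times\dv(b\otimes b)$, this suffices to pass to the limit in the equations. The limit inherits all the bounds above. Lemma \ref{Lb} gives $b\in C([0,T_1];H^{s+1})$. Finally, $u\in C([0,T_1];H^s)$ by \eqref{heat}, because $u\otimes u-b\otimes b\in L^2_{T_1}H^s$.

\medskip
\noindent{\bf Uniqueness.} Let $(u_1,b_1)$ and $(u_2,b_2)$ be strong solutions with $s=\frac12$ and the same data. Denote their differences by $\delta u,\delta b,\delta J$, and let $D=\|\delta u\|_2^2+\|\delta b\|_2^2+\al\|\delta J\|_2^2$. We have
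$$J_1\times b_1-J_2\times b_2=\delta J\times b_1+J_2\times\delta b,$$
and the first term on the right is orthogonal to $\delta J$. Therefore
\begin{align*}
\frac12D'+\nu\|\na\delta u\|_2^2\le{}&C\sum_{i=1}^2\big(\|\delta u\|_3\|u_i\|_6+\|\delta b\|_3\|b_i\|_6\big)\|\na\delta u\|_2\\
&+C\big(\|\delta u\|_3\|b_1\|_6+(\|u_2\|_3+\|J_2\|_3)\|\delta b\|_6\big)\|\delta J\|_2.
\end{align*}
Using $\|\delta u\|_3^2\le C\|\delta u\|_2\|\na\delta u\|_2$ and Young's inequality, we find
$$D'\le C\Big(1+\sum_{i=1}^2\big(\|u_i\|_{H^1}^4+\|b_i\|_{H^{3/2}}^2\big)\Big)D.$$
The coefficient is integrable, so $D\equiv0$.

\medskip
\noindent{\bf The maximal time.} Let $T^*$ be the maximal time for $s=\frac12$. The time $T_1$ in \eqref{T1} can be chosen uniformly on compact subsets of $H^{1/2}\times H^{3/2}$, hence uniformly along the solution on any $[0,T]\subset[0,T^*)$. Restarting finitely many times shows that the $H^s\times H^{s+1}$ regularity persists on $[0,T^*)$, and that $u\in L^\infty_{loc}((0,T^*);H^1)$. By interpolation, $u\in C((0,T^*);L^4)$.

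Suppose that $T^*<\infty$ and that \eqref{cont} fails. Then $u\otimes u-b\otimes b$ is bounded in $L^2$ on $[T^*/2,T^*)$. Duhamel's formula and \eqref{oseen} with $\sigma=\frac34$ show that $u$ is bounded in $H^{3/4}$ there. Since
$$\|e^{\nu\tau\Delta}v\|_{L^4_{T_1}H^1}\le CT_1^{1/8}\|v\|_{H^{3/4}},$$
the solution can be restarted at any time near $T^*$ with a fixed lifespan. This contradicts maximality, and Theorem \ref{Th1} is proved. \qed

\section{Blow-up criterion}

Let $(u,b)$ be a strong solution on $[0,T)$, $T<\infty$. By \eqref{cont}, it continues past $T$ if $\|u\|_4$ and $\|b\|_{H^{3/2}}$ are bounded on $[T/2,T)$. We treat these two norms separately, and then convert the hypotheses on $\omega$ into hypotheses on $b$. We will often use that, by \eqref{energy},
\begin{equation}\label{free}
\sup_{t<T}\big(\|u\|_2+\|b\|_4+\|b\|_6\big)+\int_0^T\|u\times b\|_{H^{1/2}}dt\le C.
\end{equation}

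\begin{Proposition}\label{Pu}
Under {\rm(U1)} or {\rm(U2)}, $u$ is bounded in $L^4$ on $[T/2,T)$.
\end{Proposition}

\begin{proof}
{\bf Case I: condition (U1).} Fix $r=r(q)$ with $\max\{\frac34,1-\frac2q\}<r<1$. For $T/2\le t_0<t_1<T$, set
$$A=\sup_j\sup_{[t_0,t_1]}2^{jr}\|\Delta_ju\|_2,\qquad Z=\sup_k2^{k(\frac2q-1)}\|\Delta_ku\|_{L^q(t_0,T;L^\infty)}.$$
Theorem \ref{Th1} shows that $A<\infty$. Let $Q_j=\Delta_j(u\cdot\na u)-S_{j-1}u\cdot\na\Delta_ju$. For $j\ge0$, the $L^2$ estimate of $\Delta_ju$ reads
$$\frac12\frac d{dt}\|\Delta_ju\|_2^2+c\nu4^j\|\Delta_ju\|_2^2\le\big(\|Q_j\|_2+C2^j\|b\|_4^2\big)\|\Delta_ju\|_2,$$
with $c>0$ absolute. Since $r<1$, we have $\sum_{l\le k+1}2^{l-k}\|\Delta_lu\|_2\le C_qA2^{-kr}$. Here and below, $C_q$ depends only on $q$. By \eqref{Qj} and \eqref{free}, for $t\in[t_0,t_1]$,
$$2^{jr}\|\Delta_ju(t)\|_2\le C\|u(t_0)\|_{H^1}+C+C_qA\sum_{k\ge j-4}2^{(j-k)r}\,2^j\!\int_{t_0}^te^{-c\nu4^j(t-\tau)}\|\Delta_ku\|_\infty d\tau.$$
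H\"older's inequality gives
$$2^j\int_{t_0}^te^{-c\nu4^j(t-\tau)}\|\Delta_ku\|_\infty d\tau\le(c\nu)^{\frac1q-1}2^{(j-k)(\frac2q-1)}Z.$$
The sum in $k$ converges because $r+\frac2q-1>0$. The block $j=-1$ is bounded by \eqref{free}. Consequently
$$A\le C\|u(t_0)\|_{H^1}+C+C_q\nu^{\frac1q-1}ZA.$$
Define $\kappa_q=1/(2C_q)$ with this last constant. By (U1), we may fix $t_0$ so that the last term is at most $A/2$. Then $A$ is bounded independently of $t_1$. The embeddings $B^r_{2,\infty}\hookrightarrow H^{3/4}\hookrightarrow L^4$ finish this case.

\medskip
{\bf Case II: condition (U2).} Let $\|u\|_{L^\infty_TL^3}\le M$, and suppose that $\|u(t)\|_4$ is unbounded on $[T/2,T)$. For large $N$, let $t_N$ be the first time in $[T/2,T)$ at which $\|u\|_4=N$. Then $t_N\to T$. Fix $\rho\ge1$, to be chosen in terms of $M$ and $\nu$, and put
$$\tau_N=\rho N^{-8},\qquad t'=t_N-\tau_N.$$
For large $N$ we have $t'>T/2$, so $\|u\|_4\le N$ on $[t',t_N]$.

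Let $v$ be the strong solution of the unforced Navier--Stokes equations with $v(t')=u(t')\in H^1$. It exists as long as its $L^4$ norm stays bounded, and it is classical on compact time intervals to the right of $t'$. The difference $w=u-v$ satisfies
$$w(t)=-\int_{t'}^te^{\nu(t-\tau)\Delta}\PP\dv G\,d\tau,\qquad G=u\otimes w+w\otimes u-w\otimes w-b\otimes b.$$
As long as $t\le t_N$ and $\|w\|_4\le N$, we have $\|G\|_2\le3N\|w\|_4+C$. By \eqref{oseen}, the function $g(\sigma)=N\|w(t'+N^{-8}\sigma)\|_4$ then obeys
$$g(\sigma)\le C\int_0^\sigma(\sigma-\sigma')^{-7/8}\big(1+g(\sigma')\big)d\sigma',\qquad\sigma\le\rho.$$
The singular Gronwall inequality gives $g\le C_\rho$, with $C_\rho$ independent of $N$. For large $N$ this strictly improves the bound $\|w\|_4\le N$. Hence $v$ exists on $[t',t_N]$, and on this interval
$$\|w\|_4\le C_\rho N^{-1},\qquad\|G\|_2\le C_\rho,\qquad\|w\|_3\le C_\rho\tau_N^{1/4}.$$
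The last bound follows from \eqref{oseen} with $\sigma=\frac12$.

Thus $\|v\|_3\le M+1$ on $[t',t_N]$ for large $N$. Apply Proposition \ref{PTao} on $[t_N-\tau_N/2,t_N]$ to get
$$\|v(t_N)\|_4\le\|v(t_N)\|_3^{3/4}\|v(t_N)\|_\infty^{1/4}\le(M+1)^{3/4}\Phi(M+1,\nu)^{1/4}(2/\rho)^{1/8}N.$$
Choose $\rho$ so that the right side is at most $N/2$. Then $N=\|u(t_N)\|_4\le N/2+C_\rho/N$, which is false for large $N$.
\end{proof}

We now fix $c_0=1/(2A_{1/2})$, with $A_{1/2}$ from Lemma \ref{Lb}.

\begin{Proposition}\label{Pb}
Under {\rm(B1)} or {\rm(B2)}, $b$ is bounded in $H^{3/2}$ on $[0,T)$.
\end{Proposition}

\begin{proof}
Assume (B1), and choose $t_0$ with $\sup_l\int_{t_0}^T\|\Delta_lb\|_\infty dt\le c_0\al/|h|$. On any $[t_0,t_1]$ with $t_1<T$, \eqref{b2} and \eqref{free} give
$$\widetilde X_{1/2}\le X(t_0)+C+\tfrac12\widetilde X_{1/2}.$$
Since $\widetilde X_{1/2}$ is finite, it is bounded independently of $t_1$.

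Assume (B2), and choose $t_0$ with $(T-t)\|b(t)\|_{\Bz}\le c_0\al/|h|$ on $[t_0,T)$. Then \eqref{b1} gives
$$X(t)\le X(t_0)+C+\frac12\int_{t_0}^t\frac{X(\tau)}{T-\tau}\,d\tau.$$
By Gronwall's inequality, $(T-t)^{1/2}X(t)$ is bounded. Since $\|b\|_{\Bz}\le CX$, it follows that $b\in L^1(0,T;\Bz)$. So (B1) holds, and the first case applies.
\end{proof}

The next proposition is what removes the magnetic field from the criterion.

\begin{Proposition}\label{Pw}
Suppose that $u$ is bounded in $L^4$ on $[T/2,T)$. Then {\rm(W1)} implies {\rm(B1)}, and {\rm(W2)} implies {\rm(B2)}.
\end{Proposition}

\begin{proof}
The curl of the momentum equation is
$$\na\times(J\times b)=\omega_t-\nu\Delta\omega+\na\times\dv(u\otimes u).$$
Inserting this into the equation for $b$ in \eqref{proj} eliminates the Hall term:
\begin{equation}\label{key}
\partial_t(b+hK\omega)=K\Delta(\eta b+h\nu\omega)+K\na\times(u\times b)-hK\na\times\dv(u\otimes u).
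\end{equation}
Write $y_j=\|\Delta_jb\|_\infty$ and $\Omega_j=\|\Delta_j\omega\|_\infty$. In this proof, constants may depend on $\sup_{[T/2,T)}\|u\|_4$. By \eqref{K} and \eqref{free}, uniformly in $j$,
\begin{align*}
\|\Delta_jK\omega\|_\infty&\le C\|u\|_4\le C,\\
\|\Delta_jK\na\times(u\times b)\|_\infty&\le C\|u\|_\infty\|b\|_6\le C(1+\|u\|_\infty^2),\\
\|\Delta_jK\na\times\dv(u\otimes u)\|_\infty&\le C\|u\|_\infty^2.
\end{align*}
Apply $\Delta_j$ to \eqref{key} and integrate from $t_0\in[T/2,T)$ to $t$. The first bound in \eqref{K} gives
\begin{equation}\label{yj}
y_j(t)\le C\big(1+\|b(t_0)\|_{H^{3/2}}\big)+\int_{t_0}^t\Big(\frac{2\eta}\al y_j+\frac{2|h|\nu}\al\Omega_j+C_3\|u\|_\infty^2\Big)d\tau,
\end{equation}
where $C$ and $C_3$ are independent of $j$, $t_0$ and $t$.

The term $\|u\|_\infty^2$ is of lower order. For $k\ge0$, Bernstein's inequality and \eqref{BS} give
$$\|\Delta_ku\|_\infty^2\le C2^{3k/4}\|u\|_4\cdot2^{-k}\Omega_k\le C2^{-k/4}\Omega_k.$$
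By the Cauchy--Schwarz inequality, for every integer $L\ge0$,
$$\|u\|_\infty^2\le C\sum_k2^{k/8}\|\Delta_ku\|_\infty^2\le C_L+C\sum_{k\ge L}2^{-k/8}\Omega_k,$$
where the last constant $C$ is independent of $L$. Fixing $L$ large, we obtain constants $\theta_k\ge0$ such that
$$C_3\|u\|_\infty^2\le C+\frac{|h|\nu}\al\sum_k\theta_k\Omega_k,\qquad\sum_k\theta_k\le1.$$
Put $\overline\Omega_j=\frac13(2\Omega_j+\sum_k\theta_k\Omega_k)$. For any $t_0$ so close to $T$ that $e^{2\eta(T-t_0)/\al}\le\frac43$, Gronwall's inequality in \eqref{yj} yields
\begin{equation}\label{transfer}
\|\Delta_jb(t)\|_\infty\le M(t_0)+\frac{4|h|\nu}\al\int_{t_0}^t\overline\Omega_j(\tau)\,d\tau,\qquad t_0\le t<T,
\end{equation}
with $M(t_0)<\infty$ independent of $j$ and $t$.

Assume (W1). Fix such a $t_0$, and $\lambda<c_0\al^2/(4h^2\nu)$, with $\sup_k\int_{t_0}^T(T-\tau)\Omega_k\,d\tau\le\lambda$. The same bound holds for each $\overline\Omega_j$. By \eqref{transfer} and Fubini's theorem, for $\ep<T-t_0$,
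$$\sup_j\int_{T-\ep}^T\|\Delta_jb\|_\infty dt\le\ep M(t_0)+\frac{4|h|\nu}\al\lambda.$$
Letting $\ep\to0$ gives (B1).

Assume (W2). Now fix $t_0$ and $\lambda<c_0\al^2/(4h^2\nu)$ with $\Omega_k(\tau)\le\lambda(T-\tau)^{-2}$ for all $k$ and all $\tau\in[t_0,T)$. Then \eqref{transfer} gives
$$\|b(t)\|_{\Bz}\le M(t_0)+\frac{4|h|\nu}\al\,\frac\lambda{T-t},$$
which implies (B2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Proposition \ref{Pu} bounds $u$ in $L^4$ near $T$. By Proposition \ref{Pw}, (B1) or (B2) holds in all four cases. Proposition \ref{Pb} then bounds $b$ in $H^{3/2}$, and \eqref{cont} shows that $T<T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Under \eqref{bkm} the limit in \eqref{bkm2} is zero, so it suffices to treat \eqref{bkm2}. By \eqref{BS}, $2^j\|\Delta_ju\|_\infty\le C_4\|\Delta_j\omega\|_\infty$ for $j\ge0$, with $C_4$ absolute. Also $\|\Delta_{-1}u\|_\infty$ is bounded by \eqref{free}. Thus (U1) holds with $q=1$ if we take $c_*=\kappa_1/C_4$. Moreover, for small $\ep$,
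$$\sup_j\int_{T-\ep}^T(T-t)\|\Delta_j\omega\|_\infty dt\le\ep c_*,$$
so (W1) holds. Theorem \ref{Th3} now applies.
\end{proof}

\section{Appendix}

We prove the commutator estimates used above, by the standard paraproduct method (compare \cite[Chapter 2]{BCD} and \cite{CM}). Bony's decomposition is
$$fg=T_fg+T_gf+\sum_k\widetilde\Delta_kf\,\Delta_kg,\qquad T_fg=\sum_{k\ge1}S_{k-1}f\,\Delta_kg,$$
where $\widetilde\Delta_k=\sum_{|l-k|\le1}\Delta_l$. The operator $\Delta_j$ annihilates $S_{k-1}f\,\Delta_kg$ if $|k-j|\ge5$, and $\widetilde\Delta_kf\,\Delta_kg$ if $k<j-3$. All constants in this section are absolute.

\begin{Lemma}\label{LA}
Let $(p_1,p_2)$ be $(2,\infty)$ or $(\infty,2)$, and put $\Gamma_j(f,g)=\Delta_j(fg-T_gf)-S_{j-1}f\,\Delta_jg$. Then $\Gamma_j(f,g)$ has spectrum in $\{|\xi|\le C2^j\}$, and
$$\|\Gamma_j(f,g)\|_2\le C\sum_{k\ge j-4}\|\Delta_kg\|_{p_2}\sum_{l\le k+1}2^{l-k}\|\Delta_lf\|_{p_1}.$$
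\end{Lemma}

\begin{proof}
The statement on the spectrum is clear from the definition. We decompose
$$\Gamma_j=\sum_{|k-j|\le4}[\Delta_j,S_{k-1}f]\Delta_kg+\sum_{|k-j|\le1}(S_{k-1}f-S_{j-1}f)\,\Delta_j\Delta_kg+\sum_{k\ge j-3}\Delta_j(\widetilde\Delta_kf\,\Delta_kg).$$
If $\phi_j$ is the kernel of $\Delta_j$, then
$$[\Delta_j,a]z(x)=-\int_0^1\!\!\int_{\R^3}\phi_j(y)\,y\cdot\na a(x-\theta y)\,z(x-y)\,dy\,d\theta.$$
Hence $\|[\Delta_j,a]z\|_2\le C2^{-j}\|\na a\|_{p_1}\|z\|_{p_2}$. Together with
$$\|\na S_{k-1}f\|_{p_1}\le C\sum_{l\le k-2}2^l\|\Delta_lf\|_{p_1},$$
this bounds the first sum. The other two sums involve only blocks $\Delta_lf$ with $k-2\le l\le k+1$, and H\"older's inequality bounds them.
\end{proof}

\begin{Lemma}
Let $u,b$ be divergence free and $J=\na\times b$. Then
\begin{align}
\|\Delta_j(J\times b)-\Delta_jJ\times S_{j-1}b\|_2&\le C\sum_{k\ge j-4}\|\Delta_kJ\|_2\sum_{l\le k+1}2^{l-k}\|\Delta_lb\|_\infty,\label{Rj}\\
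\|\Delta_j(u\cdot\na u)-S_{j-1}u\cdot\na\Delta_ju\|_2&\le C2^j\sum_{k\ge j-4}\|\Delta_ku\|_\infty\sum_{l\le k+1}2^{l-k}\|\Delta_lu\|_2.\label{Qj}
\end{align}
\end{Lemma}

\begin{proof}
The components of the field in \eqref{Rj} are linear combinations of the terms $\Gamma_j(b_m,J_i)+\Delta_jT_{J_i}b_m$. For the first part we use Lemma \ref{LA} with $(p_1,p_2)=(\infty,2)$. For the second, only indices $k\ge1$ with $|k-j|\le4$ contribute, and Bernstein's inequality and \eqref{BS} give
$$\|S_{k-1}J\|_\infty\|\Delta_kb\|_2\le C\sum_{l\le k-2}2^{l-k}\|\Delta_lb\|_\infty\|\Delta_kJ\|_2.$$

Since $\na\cdot u=0$, the $i$-th component of the field in \eqref{Qj} equals
$$\sum_{m=1}^3\partial_m\Gamma_j(u_m,u_i)+\sum_{|k-j|\le4}\Delta_j\big(\Delta_ku\cdot\na S_{k-1}u_i\big).$$
The first sum is bounded by Bernstein's inequality and Lemma \ref{LA} with $(p_1,p_2)=(2,\infty)$. Each term of the second is at most $C\|\Delta_ku\|_\infty\sum_{l\le k-2}2^l\|\Delta_lu\|_2$ in $L^2$.
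\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} Bae H., Kang K. and Shin J., {\it On the regularity of magneto-vorticity field and the global existence for the Hall magnetohydrodynamic equations}, arXiv:2409.15847.

\bibitem{BCD} Bahouri H., Chemin J.-Y. and Danchin R., {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BKM} Beale J. T., Kato T. and Majda A., {\it Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys., 94 (1984), 61--66.

\bibitem{ChL} Chae D. and Lee J., {\it On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics}, J. Differential Equations, 256 (2014), 3835--3858.

\bibitem{ChW} Chae D. and Weng S., {\it Singularity formation for the incompressible Hall-MHD equations without resistivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 33 (2016), 1009--1022.

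\bibitem{CM} Chen Q. and Miao C., {\it Existence theorem and blow-up criterion of the strong solutions to the two-fluid MHD equation in $\R^3$}, J. Differential Equations, 239 (2007), 251--271; arXiv:math/0611165.

\bibitem{CMZ} Chen Q., Miao C. and Zhang Z., {\it The Beale--Kato--Majda criterion for the 3D magneto-hydrodynamics equations}, Comm. Math. Phys., 275 (2007), 861--872.

\bibitem{CD} Cheskidov A. and Dai M., {\it Regularity criteria for the 3D Navier--Stokes and MHD equations}, arXiv:1507.06611.

\bibitem{DO} Dai M. and Oh S.-J., {\it Beale--Kato--Majda-type continuation criteria for Hall- and electron-magnetohydrodynamics}, arXiv:2407.04314.

\bibitem{DT} Danchin R. and Tan J., {\it The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces}, arXiv:1912.09194.

\bibitem{ESS} Escauriaza L., Seregin G. and \v Sver\'ak V., {\it $L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys, 58 (2003), 211--250.

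\bibitem{FAHZ} Fan J., Ahmad B., Hayat T. and Zhou Y., {\it On blow-up criteria for a new Hall-MHD system}, Appl. Math. Comput., 274 (2016), 20--24.

\bibitem{FK} Fujita H. and Kato T., {\it On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal., 16 (1964), 269--315.

\bibitem{Giga} Giga Y., {\it Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system}, J. Differential Equations, 62 (1986), 186--212.

\bibitem{GO} Grafakos L. and Oh S., {\it The Kato--Ponce inequality}, Comm. Partial Differential Equations, 39 (2014), 1128--1157.

\bibitem{HX} He C. and Xin Z., {\it On the regularity of weak solutions to the magnetohydrodynamic equations}, J. Differential Equations, 213 (2005), 235--254.

\bibitem{HAHZ} He F., Ahmad B., Hayat T. and Zhou Y., {\it On regularity criteria for the 3D Hall-MHD equations in terms of the velocity}, Nonlinear Anal. Real World Appl., 32 (2016), 35--51.

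\bibitem{KOT} Kozono H., Ogawa T. and Taniuchi Y., {\it The critical Sobolev inequalities in Besov spaces and regularity criterion to some semi-linear evolution equations}, Math. Z., 242 (2002), 251--278.

\bibitem{Nun} N\'u\~nez M., {\it Existence theorems for two-fluid magnetohydrodynamics}, J. Math. Phys., 46 (2005), 083101.

\bibitem{Pl} Planchon F., {\it An extension of the Beale--Kato--Majda criterion for the Euler equations}, Comm. Math. Phys., 232 (2003), 319--326.

\bibitem{Tao} Tao T., {\it Quantitative bounds for critically bounded solutions to the Navier--Stokes equations}, Proc. Sympos. Pure Math., 104, Amer. Math. Soc., 2021, 149--193; arXiv:1908.04958.

\bibitem{Zh} Zhang S., {\it Well-posedness for the incompressible Hall-MHD system with initial magnetic field belonging to $H^{3/2}(\R^3)$}, arXiv:2108.09599.

\bibitem{Zhou} Zhou Y., {\it Remarks on regularities for the 3D MHD equations}, Discrete Contin. Dyn. Syst., 12 (2005), 881--886.

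\end{thebibliography}
\end{document}
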